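# Sharp Łojasiewicz Exponents and Local Convergence Rates for Overparameterized Two-Layer ReLU Networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spare neurons make the global minima of a neural network degenerate, and the speed at which training approaches them has been known only in special cases. We determine the worst-case local rate for two-layer ReLU networks without biases, trained on the Gaussian population loss of an arbitrary teacher network. With both layers trained, the loss satisfies $|\nabla L|\ge cL^{12/13}$ near every global minimizer, for every width and dimension. Gradient flow therefore converges locally with loss $O(T^{-13/11})$. A matching construction, using fourteen spare neurons in dimension at least three, shows that neither exponent can be improved. The sharp rate is $T^{-4/3}$ for fixed output signs and $T^{-3}$ for fixed positive output weights. A trained linear skip connection changes the first two rates to $T^{-7/5}$ and $T^{-5/3}$. Duplicated, cancelling, antipodal and vanishing neurons are all allowed. The exponents are universal; the constants are not explicit.

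**Keywords:** overparameterization; teacher–student model; Łojasiewicz inequality; gradient flow; degenerate minima.

## 1. Introduction

A network with more neurons than it needs can represent its target in many ways, and this freedom slows the last phase of training. For a single ReLU neuron learned by a sum of several, Xu and Du (2023) showed that the loss decays like $T^{-3}$ rather than exponentially. We ask for the local rate when the teacher is arbitrary, the output weights have either sign, and both layers are trained.

These extensions change the geometry. Positive neurons can lie on opposite sides of a teacher direction and reproduce it to first order. Signed neurons can also cancel far from every teacher direction, on many nested scales. Antipodal neurons produce linear functions, which couple distant parts of the network. When both layers are trained, a small neuron has coefficient quadratic in its parameters. It is not evident that these effects leave any rate better than $1/T$ that is independent of the width.

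We show that they do, and we find that rate. First, a gradient inequality holds at all bounded parameters with small loss, with an exponent depending only on which parameters are trained. Second, we construct paths of very small loss that cannot be deformed into nearby paths of minimizers. Together these results give matching upper and lower bounds for gradient flow. They are necessarily local, since the loss can have nonglobal local minima (Safran and Shamir, 2018).

**Related work.** Without spare neurons, Zhong et al. (2017) obtain local strong convexity under nondegeneracy conditions. Safran, Yehudai and Shamir (2021) show that overparameterization destroys the Polyak–Łojasiewicz inequality. Zhou, Ge and Jin (2021) prove $|\nabla L|\ge cL$, and hence a local $O(1/T)$ rate, for separated teachers. They use absolute-value activations and nonnegative output weights, and they identify cancellation and the nonidentifiability of ReLU neurons as the reasons for these restrictions. Their constants, unlike ours, are explicit and independent of the student width.

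Xu and Du (2023) prove the exponent $2/3$ for one ReLU teacher and positive students of comparable norms. They also prove global convergence from random initialization. Zhu, Liu and Cevher (2025) obtain $O(T^{-3})$ for several teacher neurons from a suitable initialization. Recent work treats two-neuron dynamics (Li et al., 2026), linear targets with both layers trained (Tinaz, Xie and Soltanolkotabi, 2026), and spurious minima with skip connections (Zimmermann et al., 2026). Regularized objectives have a different local geometry (Akiyama and Suzuki, 2021; Chizat, 2022). Exponents for linear networks and matrix factorization are computed by Josz and Ouyang (2026) and by Elhishi, Roux and d'Aspremont (2026). We know of no earlier explicit exponent valid at all global minimizers of the signed ReLU population loss.

Several ingredients have antecedents. Testing the gradient against a contraction of nearby neurons, and separating a group's average from its remainder, are ideas of Zhou, Ge and Jin (2021) and Xu and Du (2023). Our hierarchy of clusters follows the coarse-graining tree used by Heinrich and Kahn (2018) for finite mixtures. The passage from a gradient inequality to convergence is classical (Łojasiewicz, 1963; Attouch and Bolte, 2009), and the lower bound is a mountain-pass argument. The new steps are a dilation identity for arbitrary signed clusters, the control of their coupling through linear functions, and the matching paths.

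Section 2 defines the problem. Sections 3 and 4 state the geometric results and the rates, and Section 5 treats less degenerate minimizers. All proofs are in Appendices A–D.

## 2. The network and the training regimes

Let $d\ge2$, $x\sim N(0,I_d)$ and $\sigma(t)=\max(t,0)$. The teacher $f^*$ is any finite linear combination of functions $\sigma(v\cdot x)$. The student and its loss are
$$
f_\theta(x)=\sum_{i=1}^m a_i\sigma(w_i\cdot x)+\beta\cdot x,
\qquad
L(\theta)=\tfrac12\mathbb E\{f_\theta(x)-f^*(x)\}^2 .
$$
With a *skip connection*, $\beta$ is trained. Otherwise $\beta=0$. The vector $\theta$ lists the trained parameters, which always include the $w_i$. The following table defines three regimes and an integer $p$ for each.

| Regime | Output weights | $p$ without skip | $p$ with skip |
|---|---|---|---|
| (T) | trained | 13 | 7 |
| (S) | fixed in $\{-1,1\}$ | 8 | 5 |
| (P) | all equal to $1$ | 3 | 3 |

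Write $\mathcal Z=\{L=0\}$. Any other rotation-invariant input law with finite positive second moment only multiplies $L$ by a constant.

The loss is locally Lipschitz. Its gradient is locally Lipschitz where all $w_i\ne0$, by the usual closed form (Safran and Shamir, 2018). If $w_i=0$, we set the components of $\nabla L$ belonging to neuron $i$ to zero. A *gradient flow* is a locally absolutely continuous curve with $\dot\theta=-\nabla L(\theta)$ almost everywhere. This includes solutions defined with any other choice of $\sigma'(0)$, because $\dot w_i=0$ almost everywhere on $\{t:w_i(t)=0\}$.

The upper bounds need no further conditions. The lower bounds need some spare neurons.

**Assumption 2.1 (Spare neurons).** The teacher is $f^*(x)=\sum_{j=1}^k b_j\sigma(v_j\cdot x)$, with $b_j\ne0$ and pairwise nonparallel unit vectors $v_j$. After one student of the correct sign is assigned to each teacher neuron, there remain:

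- in regime (T), at least fourteen students, or five with a skip connection;
- in regime (S), at least ten students of each sign;
- in regime (P), at least one student, with $k\ge1$ and all $b_j>0$.

In regimes (T) and (S) without a skip connection, we also assume $d\ge3$.

## 3. Geometry of the loss near zero

**Theorem 3.1 (Gradient inequality).** *Fix $d$, $m$, $f^*$, a regime and $R<\infty$. There are $c,L_0>0$ such that*
$$
|\nabla L(\theta)|\ge c\,L(\theta)^{1-1/p}
\qquad\text{whenever } |\theta|\le R\text{ and } L(\theta)\le L_0 .
$$

The values of $p$ come from the following scaling. A group of neurons of angular width $\gamma$, whose coefficients of size $M$ cancel to first order, contributes loss of order $M^2\gamma^3$. A parameter displacement of size $\tau$ removes a coefficient $M=\tau^q$, where $q=2$ in regime (T) and $q=1$ in regime (S).

With a skip connection, the same displacement closes an angle $\gamma=\tau$. This gives $p=2q+3$. Without one, closing the angle can change the linear part of the network by $\gamma$, and other neurons must compensate. An antipodal pair with coefficient $\tau^q$, turned through an angle $\tau$, supplies only $\tau^{q+1}$. This gives $p=2q+3(q+1)$. Appendices A and B prove that no nesting of these effects is worse.

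**Theorem 3.2 (Matching paths).** *Under Assumption 2.1 there are $\theta^\circ\in\mathcal Z$, constants $K,\kappa>0$, and continuous paths $\theta_\tau(s)$, $-1\le s\le1$, converging uniformly to $\theta^\circ$ as $\tau\downarrow0$, with the following properties for small $\tau$.*

1. *Along the path, $L\le K\tau^p$ and every $|w_i|\ge2\kappa\tau$.*
2. *There is no continuous $\theta':[-1,1]\to\mathcal Z$ such that $|\theta'(s)-\theta_\tau(s)|\le\kappa\tau$ for all $s$, and $\theta'(s)=\theta_\tau(s)$ whenever $\theta_\tau(s)\in\mathcal Z$.*

Appendix C gives the paths explicitly. Their construction does not use Theorem 3.1.

## 4. The exact local convergence rate

**Theorem 4.1 (Worst-case rate of gradient flow).**

*(a) For each $R$ there are $L_1,C>0$ such that every gradient flow with $|\theta(0)|\le R$ and $L(\theta(0))\le L_1$ converges to some $\theta_\infty\in\mathcal Z$. For all $T>0$,*
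$$
L(\theta(T))\le CT^{-p/(p-2)},
\qquad
|\theta(T)-\theta_\infty|\le CT^{-1/(p-2)} .
$$

*(b) Under Assumption 2.1, every sufficiently small neighborhood $U$ of $\theta^\circ$ satisfies*
$$
\sup_{\theta(0)\in U}L(\theta(T))\asymp T^{-p/(p-2)}
\qquad(T\to\infty).
$$
*In particular, Theorem 3.1 fails with any smaller $p$.*

Thus the rate $T^{-3}$ extends to all teachers when the output weights are fixed and positive. It does not extend to signed networks, even for a teacher with one neuron.

**Corollary 4.2 (Error bound).** *If $\mathcal Z\neq\varnothing$, then $\operatorname{dist}(\theta,\mathcal Z)\le CL(\theta)^{1/p}$ on each bounded set.*

## 5. Restricted regimes

The value $p=13$ requires neurons that vanish at the minimizer.

**Proposition 5.1 (Nonvanishing neurons).** *Let $\theta^*\in\mathcal Z$ have all $w_i\ne0$. Near $\theta^*$, the gradient inequality holds in regime (T) with $p=8$, or with $p=5$ if there is a skip connection. If in addition no two $w_i$ point in opposite directions, it holds with $p=5$ in regimes (T) and (S), even without a skip connection.*

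**Corollary 5.2 (Gradient descent).** *Let $\theta^*\in\mathcal Z$ have all $w_i\ne0$. Gradient descent with a sufficiently small constant step, started sufficiently close to $\theta^*$, converges to a point of $\mathcal Z$. Its loss after $T$ steps is $O(T^{-p/(p-2)})$, for any $p$ supplied by Theorem 3.1 or Proposition 5.1.*

## 6. Discussion

The width controls how many scales of cancellation are possible, but the worst-case exponent stops increasing after a bounded number of spare neurons. The proof is by contradiction along a sequence, so it does not quantify how the constants depend on the width or the teacher.

The lower bounds are uniform over initial points, and the slow initial point may depend on $T$. We make no claim about the rate from a typical random initialization. Sharpness of $p=8$ and $p=13$ in dimension two remains open. Biases, empirical losses and deeper networks are not covered.

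## Appendix A. Estimates for signed clusters

### A.1. A degenerating sequence

Since $2\sigma(t)=|t|+t$, we can write
$$
2f^*(x)=\sum_{j=1}^k b_j|v_j\cdot x|+\ell^*\cdot x,
$$
with $b_j\ne0$ and pairwise nonparallel unit vectors $v_j$.

Suppose Theorem 3.1 fails. Then some bounded sequence of parameters has $0<L\to0$ and $g:=|\nabla L|=o(L^{1-1/p})$. We suppress its index. Write $A\lesssim B$ for $A=O(B)$ and $A\ll B$ for $A=o(B)$. Only finitely many comparisons will be made. Passing to subsequences, we assume that each has outcome $A\ll B$ or $A\gtrsim B$, and that all discrete choices are constant.

Discard neurons with $a_iw_i=0$. This preserves $L$ and does not increase $g$. By continuity, an arbitrarily small perturbation then makes the lines $\mathbb Rw_i$ and $\mathbb Rv_j$ all distinct.

Each remaining student is an *atom* with mass $\mu_i=a_i|w_i|$ and direction $u_i=s_iw_i/|w_i|$. The signs $s_i=\pm1$ will be chosen below. Each teacher term is an atom with mass $-b_j$ and direction $v_j$. Let $I$ be the set of all atoms. Then $2(f_\theta-f^*)=h+\ell\cdot x$, where
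$$
h(x)=\sum_{i\in I}\mu_i|u_i\cdot x|,
\qquad
\ell=\sum_{\text{students}}s_i\mu_iu_i+2\beta-\ell^* .
$$
Norms and inner products of functions are in Gaussian $L^2$. By parity,
$$
\mathcal E:=8L=\|h\|^2+|\ell|^2 .
$$
Put $q=2$ in regime (T) and $q=1$ otherwise. Choose $\tau\to0$ with
$$
\mathcal E\ll\tau^p,\qquad g\tau\ll\mathcal E. \tag{A.1}
$$

Define $H(u)=\mathbb E[h(x)\,x\operatorname{sgn}(u\cdot x)]$ and $G_i=H(u_i)+s_i\ell$. Differentiation and parity give
$$
\nabla_{w_i}L=\tfrac14s_ia_iG_i,\qquad
\partial_{a_i}L=\tfrac14|w_i|\,u_i\cdot G_i,\qquad
\nabla_\beta L=\tfrac12\ell . \tag{A.2}
$$
For fixed output weights, $|G_i|\le4g$. In regime (T), the geometric mean of the first two identities gives $|\mu_i|^{1/2}|u_i\cdot G_i|\le4g$. In all regimes, therefore,
$$
|\mu_i||G_i|\lesssim g,
\qquad
\alpha|u_i\cdot G_i|\lesssim g\tau
\quad\text{if }0\le\alpha\lesssim\min(|\mu_i|,\tau^q). \tag{A.3}
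$$

For unit vectors $u,e$, the signs of $u\cdot x$ and $e\cdot x$ differ only where $|e\cdot x|\le|u-e||x|$. Cauchy–Schwarz on this set yields
$$
|e\cdot\{H(u)-H(e)\}|\lesssim\mathcal E^{1/2}|u-e|^{3/2}. \tag{A.4}
$$

### A.2. The cluster tree

Measure the distance between directions by $\min(|u-u'|,|u+u'|)$. For nonempty $C\subseteq I$, let $\delta_C$ be its diameter. Let $\Gamma_C$ be the minimum of $1$ and its distance from $I\setminus C$. Call $C$ a *cluster* if $\delta_C\ll\Gamma_C$.

Singletons are clusters. Two clusters $C,D$ are nested or disjoint, since otherwise $\Gamma_C\le\delta_D\ll\Gamma_D\le\delta_C$. For a positive sequence $r\lesssim1$, the relation "distance $\ll r$" is an equivalence relation. Its classes are clusters with $\delta_C\ll r\lesssim\Gamma_C$.

The classes for $r=1$ are the *roots*. Every other cluster $D$ has a *parent* $P$, the smallest cluster strictly containing it. The children of $P$ are its classes for $r=\delta_P$, so
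$$
\Gamma_D\asymp\delta_P. \tag{A.5}
$$
A root contains at most one teacher atom. Choose the $s_i$ so that all directions in a root have a common limit. A cluster is *free* if it contains no teacher atom.

A *center* of $C$ is a sequence of unit vectors $e$ whose *radius* $\rho=\max_{i\in C}|u_i-e|$ satisfies $\rho\ll\Gamma_C$. Put $z_C=\sum_{i\in C}\mu_iu_i$.

**Lemma A.1 (Net mass and first moment).** *For every center $e$ of a cluster $C$,*
$$
|z_C\cdot e|\lesssim\mathcal E^{1/2}\Gamma_C^{-3/2},
\qquad
|z_C-(z_C\cdot e)e|\lesssim\mathcal E^{1/2}\Gamma_C^{-1/2}.
$$

*Proof.* Write $\Gamma=\Gamma_C$, $x=te+x'$ and $z_C=Me+y$, with $x',y\perp e$. For $j\notin C$, the projection of $u_j$ on $e^\perp$ has norm $\gtrsim\Gamma$. Hence, for a small fixed $c>0$, the event
$$
|x'|\le1/c,\qquad |y\cdot x'|\ge c|y|,\qquad |u_j\cdot x'|>c\Gamma\quad(j\notin C)
$$
has probability at least $1/2$.

Fix such an $x'$ and let $c\Gamma/2\le|t|\le c\Gamma$. The atoms outside $C$ contribute a single affine function of $t$ to $h$. Since $\rho\ll\Gamma$, those inside contribute $M|t|+(y\cdot x')\operatorname{sgn}t$. The functions $1,t,|t|,\operatorname{sgn}t$ are linearly independent on $1/2\le|t|\le1$. Rescaling $t$ and integrating over $x'$ gives $\|h\|^2\gtrsim M^2\Gamma^3+|y|^2\Gamma$. ∎

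### A.3. The dilation identity

**Lemma A.2.** *Let $e$ be a center of a cluster $C$. Put $m_i=\mu_i\,u_i\cdot e$ and*
$$
Q(x)=\sum_{i\in C}\mu_i|u_i\cdot x|-(z_C\cdot x)\operatorname{sgn}(e\cdot x).
$$
*Then $\|Q\|^2\lesssim\mathcal E$ and*
$$
\sum_{i\in C}m_i\,e\cdot\{H(u_i)-H(e)\}=-\tfrac12\|Q\|^2+o(\mathcal E). \tag{A.6}
$$

*Proof.* Write $t=e\cdot x$ and $\Gamma=\Gamma_C$. Let $\rho$ be the radius and $\varphi$ the Gaussian density. As distributions,
$$
t\,\partial_tQ=t\sum_{i\in C}m_i\{\operatorname{sgn}(u_i\cdot x)-\operatorname{sgn}t\}.
$$
The left side of (A.6) is therefore $\langle h,t\partial_tQ\rangle$.

*Slabs.* Let $\Sigma(u,\eta)=\{x:|u\cdot x|\le\eta|x|\}$. Suppose the unit vectors $u,u'$ are at distance $\gtrsim\Gamma$. For each fixed $r\ge0$,
$$
\int_{\Sigma(u,\eta)}|x|^r\varphi\lesssim\eta,\qquad
\int_{\Sigma(u,\eta)\cap\Sigma(u',\eta')}|x|^r\varphi\lesssim\frac{\eta\eta'}{\Gamma},\qquad
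\int_{u^\perp\cap\Sigma(u',\eta')}|x|^r\varphi\lesssim\frac{\eta'}{\Gamma}. \tag{A.7}
$$
The last integral uses surface measure. Indeed, within the ball of radius $j$, each set has volume at most a constant times $j^d$ times the stated bound. Summing over the shells $j-1\le|x|\le j$ proves (A.7).

*Wedges.* A *wedge of width* $\eta\lesssim1$ is a function
$$
W(x)=(z\cdot x)\{\operatorname{sgn}(u\cdot x)-\operatorname{sgn}(u'\cdot x)\}
$$
such that
$$
|u-u'|\lesssim\eta,\qquad |z\cdot u|\lesssim\mathcal E^{1/2}\eta^{-3/2},\qquad |z-(z\cdot u)u|\lesssim\mathcal E^{1/2}\eta^{-1/2}.
$$
We also count $(z\cdot x)\operatorname{sgn}(u\cdot x)$, with $|z|\lesssim\mathcal E^{1/2}$, as a wedge of width $1$.

A wedge is supported in a slab of width $O(\eta)$ about either of its hyperplanes. Its values and its jumps across these hyperplanes are $O(\mathcal E^{1/2}\eta^{-1/2}|x|)$. Elsewhere its gradient is $O(\mathcal E^{1/2}\eta^{-3/2})$. In particular, $\|W\|^2\lesssim\mathcal E$.

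For each cluster $D$, choose an atom direction $e_D$ in $D$. If $D$ has parent $P$, put
$$
W_D=(z_D\cdot x)\{\operatorname{sgn}(e_D\cdot x)-\operatorname{sgn}(e_P\cdot x)\}.
$$
For a root, omit the second sign. By Lemma A.1 and (A.5), $W_D$ is a wedge of width $\Gamma_D$. Telescoping over the tree gives
$$
Q=\sum_{D\subsetneq C}W_D+(z_C\cdot x)\{\operatorname{sgn}(e_C\cdot x)-\operatorname{sgn}(e\cdot x)\}.
$$
The last term is zero or a wedge of width $\rho$. This proves $\|Q\|^2\lesssim\mathcal E$. These *inner* wedges have widths $\lesssim\rho$ and normals within $\rho$ of $e$.

Now replace $e_D$ by $e$ for every $D\supseteq C$; it is a center of each of these clusters. Telescoping again shows that $h-Q$ is the sum of the $W_D$ over clusters not strictly contained in $C$. Each nonzero *outer* wedge in this sum is supported in a slab of its own width whose normal is at distance $\gtrsim\Gamma$ from $e$. For a root, that slab is the whole space. Outer wedges jump only across $e^\perp$ and across hyperplanes whose normals are at distance $\gtrsim\Gamma$ from $e$.

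*The self-interaction.* The function $tQ^2$ is locally Lipschitz in $t$. Gaussian integration by parts gives
$$
\langle Q,t\partial_tQ\rangle=-\tfrac12\mathbb E[(1-t^2)Q^2].
$$
On the support of $Q$ we have $|t|\le\rho|x|$. By homogeneity, $\mathbb E[t^2Q^2]\le(d+2)\rho^2\|Q\|^2=o(\mathcal E)$.

*The cross terms.* Let $W$ be an inner wedge of width $\eta$ and $W'$ an outer wedge of width $\eta'$. It remains to prove that
$$
B(W,W'):=\int tW'\varphi\,d(\partial_tW)=o(\mathcal E).
$$
On the support of $W$ we have $|t|\lesssim\rho|x|$. Apply (A.7) to the absolutely continuous and jump parts of the derivative. This gives
$$
|B(W,W')|
\lesssim\rho\,\mathcal E\,\eta'^{-1/2}\Big(\eta^{-3/2}\frac{\eta\eta'}{\Gamma}+\eta^{-1/2}\frac{\eta'}{\Gamma}\Big)
\lesssim\mathcal E\,\frac\rho\Gamma\Big(\frac{\eta'}{\eta}\Big)^{1/2},
$$
which suffices if $\eta'\le\eta$.

Suppose $\eta<\eta'$. On almost every line parallel to $e$, the two wedges have no common jump except possibly at $t=0$, where $tWW'$ is continuous. Hence
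$$
B(W,W')=-B(W',W)-\mathbb E[(1-t^2)WW'].
$$
The same estimate gives $|B(W',W)|\lesssim\mathcal E(\rho/\Gamma)(\eta/\eta')^{1/2}$, since a jump on $e^\perp$ contributes nothing. The last term is at most a constant times
$$
\mathcal E(\eta\eta')^{-1/2}\min(\eta,\eta\eta'/\Gamma)\le\mathcal E(\eta/\Gamma)^{1/2}.
$$
Both bounds are $o(\mathcal E)$, because $\eta\lesssim\rho\ll\Gamma$. ∎

### A.4. Consequences of a small gradient

For $C\subseteq I$ define
$$
A_C=\sum_{i\in C}\mu_i\,u_i\cdot H(u_i),\qquad
\lambda_C=\sum_{\text{students in }C}s_i\mu_iu_i,\qquad
S_C=A_C+\ell\cdot\lambda_C .
$$
These quantities are additive in $C$, and $A_I=\|h\|^2$.

Put
$$
\varepsilon=(\mathcal E/\tau^{2q})^{1/3}\ll\tau^{(p-2q)/3}.
$$
The classes at scale $\varepsilon$ are called *cells*. A cluster is *coarse* if it is a union of cells. Such a cluster has $\Gamma_C\gtrsim\varepsilon$, so Lemma A.1 gives
$$
|z_C\cdot e|\lesssim\tau^q \tag{A.8}
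$$
for every center $e$. In particular, a coarse cluster containing a teacher atom contains a student with $|\mu_i|\gtrsim1$. Let $s_C$ be the sign $s_i$ of a student in $C$ with largest $|\mu_i|$.

A center $e$ is *admissible* if it equals the teacher direction whenever $C$ contains one, and if
$$
\sum_{\text{students in }C}|\mu_i|\,|u_i-e|\,|G_i|\ll\mathcal E .
$$
By (A.1) and (A.3), this inequality holds whenever the radius is $\lesssim\tau$.

**Lemma A.3 (Cluster identity).** *Let $e$ be an admissible center of a coarse cluster $C$. Put $N_C(e)=(\lambda_C-s_Cz_C)\cdot e$. With $Q$ as in Lemma A.2,*
$$
S_C=N_C(e)\,e\cdot\ell-\tfrac12\|Q\|^2+o(\mathcal E). \tag{A.9}
$$
*Consequently,*
$$
A_C\le|z_C\cdot e|\,|e\cdot\ell|+|\lambda_C-(\lambda_C\cdot e)e|\,|\ell|+o(\mathcal E). \tag{A.10}
$$

*Proof.* Write $\mu_iu_i=m_ie+y_i$. Then $|y_i|\le|\mu_i||u_i-e|$, and $y_i=0$ for a teacher atom. Admissibility gives $\sum y_i\cdot G_i=o(\mathcal E)$. By Lemma A.2,
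$$
S_C=(z_C\cdot e)\,e\cdot H(e)+(\lambda_C\cdot e)\,e\cdot\ell-\tfrac12\|Q\|^2+o(\mathcal E).
$$

Let $\rho$ be the radius. For a student $i\in C$, (A.4) gives
$$
|e\cdot H(e)+s_i\,e\cdot\ell|\le|u_i\cdot G_i|+|u_i-e||G_i|+O(\mathcal E^{1/2}\rho^{3/2}).
$$
Using (A.3) and admissibility, we obtain
$$
\alpha\,|e\cdot H(e)+s_i\,e\cdot\ell|\ll\mathcal E
\quad\text{if }0\le\alpha\lesssim\min(|\mu_i|,\tau^q)\text{ and }\alpha\rho^{3/2}\ll\mathcal E^{1/2}. \tag{A.11}
$$
Apply this to the heaviest student with $\alpha=|z_C\cdot e|$. The conditions follow from its maximality, (A.8), Lemma A.1 and $\rho\ll\Gamma_C$. This proves (A.9). Subtracting $\ell\cdot\lambda_C$ gives (A.10). ∎

Fix a center $e_C$ for each cell: its teacher direction if it has one, and any of its atom directions otherwise. Put $b_C=b_j$ if the cell contains teacher atom $j$, and $b_C=0$ if it is free. Call a direction $e$ *neutral* if
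$$
\tau^q|e\cdot\ell|\ll\mathcal E .
$$

**Lemma A.4 (Nonneutral cells).** *If the center $e_C$ of a cell is admissible and not neutral, then*
$$
N_C(e_C)=s_Cb_C+O(\tau^q),\qquad S_C\le s_Cb_C\,e_C\cdot\ell+o(\mathcal E).
$$

*Proof.* We have $N_C(e_C)=s_Cb_C-2s_C\nu$, where $\nu$ is the sum of $m_i$ over students in $C$ with $s_i=-s_C$. If there are none, (A.9) gives the result.

Otherwise there are students of both signs $s_i$ with $|\mu_i|\gtrsim|\nu|$. Put $\alpha=\min(|\nu|,\tau^q)$. Since $\rho\ll\varepsilon$, (A.11) applies to both. Subtraction gives $\alpha|e_C\cdot\ell|\ll\mathcal E$. As $e_C$ is not neutral, $\alpha\ll\tau^q$, and hence $\alpha=|\nu|$. Substitute in (A.9). ∎

## Appendix B. Proof of the gradient inequality

We derive a contradiction in one of two ways. The first is to show that $|\ell|^2\ll\mathcal E$ and to partition $I$ into sets with $A_C\le o(\mathcal E)$. The second is the following lemma.

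**Lemma B.1.** *Without a skip connection, there are no real sequences $c_1,\dots,c_k$ such that $c_j=\pm b_j$ whenever $v_j$ is not neutral, and*
$$
S_I\le\ell\cdot\sum_jc_jv_j+o(\mathcal E),\qquad \lambda_I=\sum_jc_jv_j+O(\tau^q).
$$

*Proof.* Put $V=\sum_jc_jv_j-\ell^*$. Since $\ell=\lambda_I-\ell^*$,
$$
\mathcal E=S_I-\ell\cdot\ell^*\le\ell\cdot V+o(\mathcal E),
\qquad |V|\le|\ell|+O(\tau^q)=O(\tau^q).
$$
Modulo the fixed span of the neutral $v_j$, the vector $V$ takes finitely many values and tends to zero. It therefore lies in that span eventually. Expanding it in a basis of neutral $v_j$ gives $\ell\cdot V=o(\mathcal E)$, a contradiction. ∎

The next three subsections treat regimes (T) and (S). There $\varepsilon\ll\tau$, so all cell centers are admissible.

### B.1. With a skip connection

By (A.2), $\tau|\ell|\le2g\tau\ll\mathcal E$. Hence $|\ell|^2\ll\mathcal E^2/\tau^2\ll\mathcal E$. For every cell, (A.8) and (A.10) give
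$$
A_C\le O\big((\tau^q+\varepsilon)|\ell|\big)+o(\mathcal E)=o(\mathcal E).
$$
This is a contradiction.

### B.2. Without a skip connection: small linear residual

Now $p=5q+3$ and $\varepsilon\ll\tau^{q+1}$. Call the classes at scale $\tau$ *blocks*. Suppose first that
$$
\tau^{q+1}|\ell|\ll\mathcal E .
$$
Then $|\ell|^2\ll\mathcal E$. Consider a block $K$.

If one of its cell centers is neutral, all are, since they lie within $\tau$ of one another. Applying (A.8) and (A.10) to each cell gives $A_K\le o(\mathcal E)$.

Otherwise Lemma A.4 and (A.8) give, for each cell $C\subseteq K$,
$$
\lambda_C=\{s_Cb_C+O(\tau^q)\}e_C+O(\varepsilon).
$$
Take as center $e$ of $K$ its teacher direction, or any cell center if $K$ is free. The component of $\lambda_K$ perpendicular to $e$ is then $O(\tau^{q+1})$. Lemma A.1 also gives
$$
|z_K\cdot e|\lesssim\mathcal E^{1/2}\tau^{-3/2}\ll\tau^{5q/2}\le\tau^{q+1}.
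$$
Applying (A.10) to $K$ again gives $A_K\le o(\mathcal E)$. Summing over blocks gives a contradiction.

### B.3. Without a skip connection: large linear residual

Suppose instead that
$$
\tau^{q+1}|\ell|\gtrsim\mathcal E. \tag{B.1}
$$
All clusters in this subsection are coarse and contained in a block. Put $T_C=\sum s_i\mu_i$, summed over the students in $C$. For any center $e$ of radius $\lesssim\tau$, we have $\lambda_C\cdot e=T_C+O(\tau^2)$. Since $q\le2$, (A.8) gives
$$
N_C(e)=T_C+O(\tau^q). \tag{B.2}
$$

**Step 1: moving the center.** We claim that a free cluster with $|T_C|\gg\tau^q$ contains a neutral cell center and satisfies
$$
|T_C|\min(\Gamma_C,\tau)\,|\ell|\lesssim\mathcal E. \tag{B.3}
$$

Some cell $D\subseteq C$ has $|T_D|\gg\tau^q$. Its center $e$ is neutral, by Lemma A.4 and (B.2). By (B.1), $|e\cdot\ell|\ll\tau|\ell|$. Thus some unit vector $\xi\perp e$ has $\xi\cdot\ell\asymp|\ell|$.

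For any sequence $0<\omega\ll\min(\Gamma_C,\tau)$, both $e$ and $e'=e\cos\omega+\xi\sin\omega$ are admissible centers of $C$. The quantity $S_C$ does not depend on the center. By (A.9) and the bound $\|Q\|^2\lesssim\mathcal E$,
$$
N_C(e')\sin\omega\;\xi\cdot\ell+\{N_C(e')\cos\omega-N_C(e)\}\,e\cdot\ell=O(\mathcal E).
$$
The vector $\lambda_C-s_Cz_C$ is bounded and its component along $\xi$ is $O(\tau)$. The expression in braces is therefore $O(\tau^2)$, and the second term is $o(\mathcal E)$ by neutrality. Hence $|T_C|\,\omega\,|\ell|\lesssim\mathcal E$.

If the ratio $r$ of the two sides of (B.3) tended to infinity, the choice $\omega=\min(\Gamma_C,\tau)/\sqrt r$ would contradict this bound. The claim follows.

Combining the claim with (B.1), every free cluster satisfies
$$
|T_C|\min(\Gamma_C,\tau)\lesssim\tau^{q+1}. \tag{B.4}
$$

**Step 2: the linear output of a cluster.** Let $e$ be the center of one cell of $C$, using the teacher cell if there is one. Then
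$$
\lambda_C=T_Ce+O(\tau^{q+1}). \tag{B.5}
$$

To see this, choose for each coarse $D\subseteq C$ one of its cell centers $e_D$, taking $e_D=e$ whenever $D$ contains the chosen cell. Each cell has $\lambda_D=T_De_D+O(\varepsilon)$. Writing $P(D)$ for the parent and telescoping,
$$
\lambda_C=T_Ce+\sum_{\text{coarse }D\subsetneq C}T_D(e_D-e_{P(D)})+O(\varepsilon).
$$
A term vanishes if $D$ contains the teacher. For the other terms, $|e_D-e_{P(D)}|\lesssim\Gamma_D\ll\tau$, and (B.4) applies.

**Step 3: free clusters with small output.** If $C$ is free and $|T_C|\lesssim\tau^q$, then
$$
S_C\le o(\mathcal E),\qquad\lambda_C=O(\tau^q). \tag{B.6}
$$
The second assertion is (B.5). For the first, use (A.9) and (B.2) at a neutral cell center of $C$, if one exists. Otherwise sum Lemma A.4 over the cells of $C$. By (B.4), this step covers every free block.

**Step 4: teacher blocks.** Let the block $K$ contain teacher atom $j$. We show that
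$$
S_K\le c_j\,v_j\cdot\ell+o(\mathcal E),\qquad\lambda_K=c_jv_j+O(\tau^q), \tag{B.7}
$$
with $c_j=\pm b_j$ unless $v_j$ is neutral.

If $v_j$ is neutral, take $c_j=N_K(v_j)$ and use (A.9), (B.2) and (B.5).

Otherwise partition $K$ into its teacher cell and the maximal free clusters $C$ outside that cell. The parent of each such $C$ contains the teacher. By (A.5), $C$ lies within $O(\Gamma_C)$ of $v_j$, and $\Gamma_C\ll\tau$. If $|T_C|\gg\tau^q$, Step 1 would give a neutral direction in $C$ and the bound $\tau^q\Gamma_C|\ell|\ll\mathcal E$. This would make $v_j$ neutral. Hence (B.6) holds for all these $C$. Lemma A.4, applied to the teacher cell, now gives (B.7) with $c_j=\pm b_j$.

Summing (B.6) and (B.7) over the blocks contradicts Lemma B.1.

### B.4. Positive output weights

In regime (P), $p=3$, $q=1$, $|G_i|\le4g$, and all student masses are positive. In a free cell, (A.8) implies $\mu_i\lesssim\tau$ for every $i$. Therefore
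$$
S_C=\sum_{i\in C}\mu_i\,u_i\cdot G_i=o(\mathcal E),\qquad \lambda_C=O(\tau).
$$

Let a student $i$ lie in the cell of $v_j$, and let $D$ be the maximal free cluster containing it. By (A.5), $|u_i-v_j|\lesssim\Gamma_D$. Positivity and Lemma A.1 give $\mu_i\lesssim\mathcal E^{1/2}\Gamma_D^{-3/2}$. Thus
$$
\mu_i|u_i-v_j|\lesssim(\mu_i\mathcal E)^{1/3}\ll\tau .
$$
It follows that $v_j$ is an admissible center of its cell $C$, and that $\lambda_C=N_C(v_j)v_j+O(\tau)$.

With a skip connection, $\tau|\ell|\ll\mathcal E$. These bounds and (A.10) then give $A_C\le o(\mathcal E)$ for every cell, and we conclude as in Section B.1. Without one, take $c_j=N_C(v_j)$ for neutral $v_j$ and $c_j=s_Cb_j$ otherwise. Lemmas A.3 and A.4 then contradict Lemma B.1. This completes the proof of Theorem 3.1. ∎

### B.5. Proof of Proposition 5.1

Take the contradicting sequence to converge to $\theta^*$. Since $|w_i|\gtrsim1$, (A.2) gives $|u_i\cdot G_i|\lesssim g$. Thus (A.3) holds with $q=1$ in regime (T) as well. The rest of the proof is unchanged and gives $p=8$, or $p=5$ with a skip connection.

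For the last assertion take $p=5$ and $q=1$, so that $\varepsilon\ll\tau$. All students in a root now have the same sign $s_i$. Hence $N_C(e_C)=s_Cb_C$ and $\lambda_C=s_Cb_Ce_C+O(\tau)$ for every cell. Equation (A.9) contradicts Lemma B.1. ∎

## Appendix C. The matching paths

We prove Theorem 3.2. The functions $|u\cdot x|$ belonging to distinct lines are linearly independent, as their gradients jump on distinct hyperplanes. Consequently, at a point of $\mathcal Z$ the student and teacher masses on each line sum to zero.

### C.1. Construction in regimes (T) and (S)

Reproduce the teacher with $k$ students. Choose orthonormal vectors $e,n$, with $e$ on no teacher line. Put $M=\tau^q$ and
$$
\gamma=\begin{cases}\tau&\text{with a skip connection},\\ \tfrac32\tau M&\text{without one},\end{cases}
\qquad y_s=e+s\gamma n .
$$
A *small neuron* $M\sigma(y\cdot x)$ is realized by $(a,w)=(\tau^{q-1},\tau y)$. Every other neuron has $a=\pm1$, with the size of its coefficient absorbed in $w$.

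Add the five neurons
$$
\begin{aligned}
F_s(x)={}&M\sigma(y_s\cdot x)+\Big(1-M\tfrac{1-s}2\Big)\sigma(y_{-1}\cdot x)-\sigma(-y_{-1}\cdot x)\\
&-\Big(1+M\tfrac{1+s}2\Big)\sigma(y_1\cdot x)+\sigma(-y_1\cdot x).
\end{aligned}
$$
Using $\sigma(t)-\sigma(-t)=t$, we obtain $F_s=-2\gamma\,n\cdot x+Mr_s$, where
$$
r_s(x)=\sigma(y_s\cdot x)-\tfrac{1-s}2\sigma(y_{-1}\cdot x)-\tfrac{1+s}2\sigma(y_1\cdot x).
$$

With a skip connection, set $\beta=2\gamma n$. Without one, choose unit vectors $p_1,p_2,p_3\perp n$ with sum zero, such that the lines of $e$, the $p_c$ and the $v_j$ are distinct. This is possible because $d\ge3$. Put $\zeta_c=p_c+\tau n$ and add the three triples
$$
M\sigma(\zeta_c\cdot x)+\sigma(-\zeta_c\cdot x)-(1+M)\sigma(-\zeta_c\cdot x)=M\,\zeta_c\cdot x .
$$
Their sum is $3M\tau\,n\cdot x=2\gamma\,n\cdot x$.

In both cases the residual is $Mr_s$. It vanishes for $s=\pm1$. For all $s$, it is supported where $|e\cdot x|\le\gamma|n\cdot x|$ and is bounded there by $2M\gamma|n\cdot x|$. Hence
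$$
L\lesssim M^2\gamma^3\asymp\tau^p .
$$

Any further positive students are accommodated by splitting the neuron $\sigma(-y_1\cdot x)$ into equal parts. In regime (S), any further negative students are placed in one fixed direction on a new line, together with one positive student that cancels them. This defines $\theta_\tau(s)$. The paths converge uniformly to a point $\theta^\circ\in\mathcal Z$, and property 1 holds for $\kappa\le1/2$.

### C.2. The obstruction

Suppose $\theta'$ is a path as in property 2, with $\kappa$ a small constant. Along it every output weight keeps its sign. Small neurons turn by $O(\kappa)$, and all others by $O(\kappa\tau)$. The groups near the different chosen lines therefore remain separate. The teacher's copies still reproduce $f^*$ exactly, and the additional cancelling group, if present, still sums to zero.

The group near $\mathbb Re$ has exactly two negative neurons. Let $\Lambda_-(s)$ and $\Lambda_+(s)$ be their lines. Every positive neuron of the group lies on one of them. The small neuron lies on $\Lambda_-$ at $s=-1$ and on $\Lambda_+$ at $s=1$. The sets of $s$ for which it lies on each line are closed and cover $[-1,1]$. By connectedness, $\Lambda_-(s)=\Lambda_+(s)$ for some $s$.

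With a skip connection this is impossible, because the angle between these lines is at least $\tau-O(\kappa\tau)$.

Without one, the whole group lies on this common line and its masses sum to zero. It therefore computes a linear function $\alpha\,u\cdot x$, with $|u|=1$ and
$$
|u\cdot n|\le\gamma+O(\kappa\tau)=O(\kappa\tau).
$$
Each triple has one negative neuron, so it too lies on one line. It computes $M_c\,\zeta_c'\cdot x$, where $M_c>0$ is the mass of its small neuron, $|\zeta'_c|=1$, and $\zeta_c'\cdot n\ge\tau/2$. Zero loss requires
$$
\alpha u+\sum_cM_c\zeta_c'=0 .
$$
This implies $|\alpha|\le\sum_cM_c$. Taking the component along $n$ then gives
$$
0\ge\{\tau/2-O(\kappa\tau)\}\sum_cM_c>0,
$$
a contradiction.

### C.3. Regime (P)

Reproduce the teacher, but replace the copy of $b_1\sigma(v_1\cdot x)$ by two neurons with weights $b_1(v_1\pm\tau n)/2$, where $n\perp v_1$ is a unit vector. Split these further if necessary. This is the cubic example of Zhou, Ge and Jin (2021), and the estimate above gives $L\lesssim\tau^3$.

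At a point of $\mathcal Z$, positivity forces every nonzero student onto a teacher line. The distance to $\mathcal Z$ is therefore $\gtrsim\tau$. The constant path has both required properties. ∎

## Appendix D. Convergence rates

Gradient flows exist for all time. One solves the locally Lipschitz equation for the nonzero neurons, and freezes a neuron if its inner weight reaches zero. Along any gradient flow, $dL/dt=-|\dot\theta|^2$ almost everywhere, since $L$ is locally Lipschitz and is differentiable in the coordinates that have nonzero velocity. In particular,
$$
\int_0^T|\dot\theta|\,dt\le\{T\,L(\theta(0))\}^{1/2}, \tag{D.1}
$$
which excludes escape in finite time.

*Proof of Theorem 4.1(a).* Apply Theorem 3.1 with radius $R+1$. While the flow is in that ball and $0<L\le L_0$,
$$
-\frac{d}{dt}L^{1/p}\ge\frac cp|\dot\theta|,
\qquad
\frac{d}{dt}L^{-(1-2/p)}\ge\Big(1-\frac2p\Big)c^2 .
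$$
Choose $L_1\le L_0$ with $(p/c)L_1^{1/p}<1$. The first inequality keeps the flow in the ball and gives
$$
\int_T^\infty|\dot\theta|\,dt\le\frac pc\,L(\theta(T))^{1/p}. \tag{D.2}
$$
The second gives the stated decay of $L$. Substituting that decay in (D.2) proves convergence and the bound on $|\theta(T)-\theta_\infty|$. ∎

*Proof of Theorem 4.1(b).* The upper bound is part (a). For the lower bound, let $T$ be large and define $\tau$ by
$$
KT\tau^{p-2}=\kappa^2/4 .
$$
Then the path $\theta_\tau$ lies in $U$. Start a flow from each of its points. By (D.1), each moves at most $\kappa\tau/2$ before time $T$.

Fix $\eta>0$ with $(p/c)\eta^{1/p}\le\kappa/2$, and suppose all these flows have $L(\theta(T))\le\eta\tau^p$. By (D.2), each stays within $\kappa\tau$ of its starting point forever. They therefore remain in a compact region where all $|w_i|\ge\kappa\tau$ and the gradient is Lipschitz.

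The flows consequently depend continuously on $s$ at each finite time, and by part (a) they converge uniformly in $s$. Their limits form a continuous path in $\mathcal Z$. Points starting in $\mathcal Z$ do not move, so this contradicts Theorem 3.2. Thus one of the flows satisfies
$$
L(\theta(T))>\eta\tau^p\asymp T^{-p/(p-2)} .
$$
A gradient inequality with a smaller $p$ would give a faster uniform rate by the proof of part (a), which is impossible. ∎

*Proof of Corollary 4.2.* For $L(\theta)\le L_1$, use (D.2) with $T=0$. For larger losses the inequality follows from boundedness. ∎

*Proof of Corollary 5.2.* The gradient is Lipschitz near $\theta^*$. With a small step $\eta$, the iterates satisfy $L_{t+1}\le L_t-(\eta/2)|\nabla L(\theta_t)|^2$ while they remain nearby. If the loss reaches zero, the iteration stops. Otherwise the gradient inequality and the concavity or convexity of powers give
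$$
L_t^{1/p}-L_{t+1}^{1/p}\ge\frac{c}{2p}|\theta_{t+1}-\theta_t|,
\qquad
L_{t+1}^{-(1-2/p)}-L_t^{-(1-2/p)}\ge\Big(1-\frac2p\Big)\frac{\eta c^2}{2}.
$$
Summing the first inequality keeps the iterates nearby and proves convergence. Summing the second proves the rate. ∎
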